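# Sharp energy–memory tradeoffs for clocked reversible computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clocked computer with bounded memory can dispose of an old checkpoint by erasing it or by uncomputing it, and both choices dissipate energy. Thumann and Soloveichik modeled this choice as a priced pebble game on a line. They showed that repeating one reversible block is asymptotically optimal, with the cost of the block defined by a recurrence. We strengthen their result in two ways. First, we give an exactly optimal schedule for every length, memory bound, and erasure budget. Second, we find the optimal cost explicitly, up to an absolute constant factor, for every length $n$, memory bound $S$, and erasure price $\lambda$. The second result is new even without erasure. In particular, the longest erasure-free computation on $S$ checkpoints takes $\Theta(S^{3\gamma_*}c^S)$ moves. Here $c=2.517\ldots$ is the growth rate recently found by Yokoyama, and $3\gamma_*\approx1.20$ is a new explicit exponent. The same quantity sets the clock period at which dissipation approaches its Landauer floor.

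## I. Introduction

How much energy does additional memory save? Discarding information produces heat [1], and a computer can avoid that heat by uncomputing its intermediate states [2]. With room for only $S$ saved states, uncomputation requires repeated recomputation, which Bennett described by a pebble game [3]. At finite clock speed the recomputation also dissipates energy, so it is sometimes cheaper to erase.

Thumann and Soloveichik [4] made this comparison precise by charging $1$ for a reversible move and $\lambda$ for an erasure. They derived a recurrence for the least cost $C_\lambda(n,S)$ of an $n$-step computation and proved that

$$
C_\lambda(n,S)=\rho n+O_{S,\lambda}(1),\qquad
\rho=\rho(S,\lambda)=\min_{1\le B\le 2^{S-2}}\frac{F(B,S-1)+\lambda}{B}.
\tag{1}
$$

Here $F(n,S)$ is the least number of moves without erasure. Equation (1) leaves two questions. It does not give the optimal schedule at finite length. It also does not say how $\rho$ scales with memory and price, because $F$ is itself specified by a recurrence.

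That recurrence is due to Knill [5], and related tradeoffs are studied in Refs. [6,7]. Knill's upper and lower bounds on $F$ have different exponents when $S$ is proportional to $\log n$. Yokoyama [8] recently closed this gap at the memory wall $n=2^{S-1}$, proving

$$
F(2^{S-1},S)=c^{S+o(S)},\qquad c=2.5170648\ldots.
$$

That paper contains the characteristic equation, Eq. (9) below, the associated power-law lower bounds, and a comparison argument for the upper bound. It does not determine the factor $c^{o(S)}$ or the exponent away from the wall, and it does not treat erasure. Schedules with limited erasure were introduced by Li, Tromp, and Vitányi [9,10]. Tight tradeoffs are known for the different game in which measurement frees a pebble [11].

We answer both questions.

- Theorem 1 gives the exact tradeoff between reversible moves and erasures at every length. It identifies the optimal schedule and shows that the correction in Eq. (1) lies between $-2\lambda$ and $0$ for every $S$.
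- Theorem 2 gives $F(n,S)$ up to an absolute constant factor throughout its domain.
- Theorem 3 does the same for $\rho(S,\lambda)$, and hence for $C_\lambda(n,S)$.

The proof of Theorem 2 traps the recurrence between two barriers modeled on a heat kernel with an absorbing wall. This idea comes from the theory of Bramson's logarithmic correction for traveling fronts [12–14], and such corrections also arise for recursions in computer science [15]. The optimization in Knill's recurrence changes the coefficient of the correction from its usual value.

## II. The priced pebble game and its marginal costs

The game is played on nodes $0,1,\ldots,n$. Node $0$ is always available, and at most $S$ other nodes may carry pebbles at once. There are two kinds of move:

- A *reversible move* places or removes a pebble at node $i$ while node $i-1$ is available or pebbled. It costs $1$.
- An *erasure* removes a pebble from any node other than $n$. It costs $\lambda\ge0$.

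A schedule wins if it leads from the empty configuration to $\{n\}$. We write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants.

We use two known results. Knill [5, Theorems 2.1 and 2.3] proved that $F(n,S)$ is finite exactly when $n\le2^{S-1}$, that $F(1,S)=1$, and that for $n,S\ge2$,

$$
F(n,S)=\min_{1\le m<n}\big[F(m,S)+F(m,S-1)+F(n-m,S-1)\big].
\tag{2}
$$

With $F(0,S)=0$, the marginal costs $d_S(i)=F(i,S)-F(i-1,S)$ are nondecreasing in $i$ [5, Lemma 2.5]. Thumann and Soloveichik [4, Theorem 1] proved that for $n,S\ge2$,

$$
C_\lambda(n,S)=\min_{1\le m<n}\big[C_\lambda(m,S)+C_\lambda(n-m,S-1)+\min\{F(m,S-1),\lambda\}\big],
\tag{3}
$$

with $C_\lambda(1,S)=1$ and $C_\lambda(n,1)=\infty$ for $n\ge2$.

If we allow $0\le m\le n$, Eq. (2) holds for all $n\ge0$, since $F(n,S-1)\ge F(n,S)$. It then expresses $F(\cdot,S)$ as the infimal convolution of two convex sequences, an operation that merges their increments. The multiset $D_S=\{d_S(i):1\le i\le2^{S-1}\}$ therefore obeys the merge rule [5,8]

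$$
D_S=D_{S-1}\uplus\{d_S(i)+d_{S-1}(i):1\le i\le2^{S-2}\}.
\tag{4}
$$

For example, $D_3=\{1,2,2,4\}$ and $D_4=\{1,2,2,2,4,4,4,6\}$.

Let $f(x,S)$ interpolate $F(\cdot,S)$ linearly, with $f=\infty$ for $x>2^{S-1}$. The same merging of slopes gives, for real $x\ge0$ and $S\ge2$,

$$
f(x,S)=\min_{0\le m\le x/2}\big[f(m,S)+f(m,S-1)+f(x-m,S-1)\big].
\tag{5}
$$

The restriction $m\le x/2$ loses nothing, because replacing a larger $m$ by $x-m$ cannot increase the bracket. By convexity, $f(x,S)/x$ is nondecreasing. We also have

$$
2f(x/2,S-1)\le f(x,S)\le3f(x/2,S-1).
\tag{6}
$$

For the left inequality, drop the first term of Eq. (5) and use convexity. For the right one, take $m=x/2$.

## III. Exact schedules at every length

Fix $n\ge1$ and $S\ge2$. A *block schedule* first advances $n_0\ge1$ nodes reversibly with all $S$ pebbles. For $j=1,\ldots,I$, it then holds the current boundary checkpoint, advances $n_j$ nodes reversibly with $S-1$ pebbles, and erases the old boundary. Empty blocks are skipped. The schedule makes

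$$
F(n_0,S)+\sum_{j=1}^I F(n_j,S-1)
$$

reversible moves. Since marginal costs are nondecreasing, the minimum over $n_0+\cdots+n_I=n$ is

$$
G(I)=\text{sum of the $n$ smallest entries of }D_S\uplus\underbrace{D_{S-1}\uplus\cdots\uplus D_{S-1}}_{I\text{ copies}}.
$$

We set $G(I)=\infty$ if there are fewer than $n$ entries. The lengths $n_1,\ldots,n_I$ can be chosen to differ by at most one.

To show that no other schedule does better, define for $\chi\ge0$

$$
\Lambda_S(\chi)=\max_{a}\big[\chi a-F(a,S)\big]=\sum_{d\in D_S}\max\{\chi-d,0\},
$$

with $\Lambda_0=0$. Equation (4) gives $\Lambda_{S-1}\le\Lambda_S\le2\Lambda_{S-1}$ for $S\ge2$.

**Lemma 1 (Marginal-price bound).** *Let $n,S\ge1$, $\chi\ge0$, and $\lambda\ge\Lambda_{S-1}(\chi)$. Then*

$$
C_\lambda(n,S)\ge\min_{0\le a\le n}\big[F(a,S)+\chi(n-a)\big]\ge\chi n-\Lambda_S(\chi).
$$

*Proof.* The second inequality follows from the definition of $\Lambda_S$. We prove the first by induction on $n$, for all $S$ together. The cases $n=1$ and $S=1$ are immediate.

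Let $m$ minimize Eq. (3). Since $\Lambda_{S-2}\le\Lambda_{S-1}$, the induction hypothesis applies to both subproblems. It supplies $a\le m$ and $a'\le n-m$ with

$$
C_\lambda(m,S)+C_\lambda(n-m,S-1)\ge F(a,S)+F(a',S-1)+\chi(n-a-a').
$$

If the last term of Eq. (3) is $\lambda$, we use $\lambda+F(a',S-1)\ge\chi a'$. The total is then at least $F(a,S)+\chi(n-a)$. Otherwise the last term is $F(m,S-1)\ge F(a,S-1)$. By Eq. (2), the total is then at least $F(a+a',S)+\chi(n-a-a')$. ∎

For $\lambda>0$, the density $\rho$ in Eq. (1) is the unique solution of $\Lambda_{S-1}(\rho)=\lambda$. Let $A$ and $B$ count the entries of $D_S$ and $D_{S-1}$, respectively, that are at most $\rho$. This $B$ attains the minimum in Eq. (1).

**Theorem 1 (Exact frontier and optimal schedule).** *Let $n\ge1$ and $S\ge2$.*

*(a) The least number of reversible moves in a winning schedule with at most $I$ erasures is $G(I)$.*

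*(b) For $\lambda>0$, put $I^\circ=\max\{0,(n-A)/B\}$. Then a block schedule is optimal, and*

$$
C_\lambda(n,S)=\min_{I\in\{\lfloor I^\circ\rfloor,\lceil I^\circ\rceil\}}\big[G(I)+\lambda I\big].
$$

*(c) For $\lambda>0$,*

$$
\rho n-2\lambda\le\rho n-\Lambda_S(\rho)\le C_\lambda(n,S)\le\rho n.
$$

*The middle inequality is an equality whenever $(n-A)/B$ is a nonnegative integer.*

*Proof.* The sum of the $n$ smallest entries can be written as

$$
G(I)=\sup_{\chi\ge0}\big[\chi n-\Lambda_S(\chi)-I\Lambda_{S-1}(\chi)\big].
\tag{7}
$$

The supremum is attained when $\chi$ is the $n$th smallest entry, and it is infinite if there is no such entry.

Consider a winning schedule with $R$ reversible moves and at most $I$ erasures. Lemma 1 at the price $\Lambda_{S-1}(\chi)$ gives $R+I\Lambda_{S-1}(\chi)\ge\chi n-\Lambda_S(\chi)$ for every $\chi$. Hence $R\ge G(I)$, and block schedules attain this bound. This proves (a).

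It follows that $C_\lambda(n,S)$ is the minimum of $G(I)+\lambda I$ over integers $I\ge0$. Equation (7) extends this objective to a convex function of real $I\ge0$. For (b), it suffices to show that $I^\circ$ minimizes the extension.

Taking $\chi=\rho$ shows that the objective is always at least $\rho n-\Lambda_S(\rho)$. If $n\ge A$ and $I=I^\circ$, the bracket in Eq. (7) is concave in $\chi$ and has right derivative $n-A-I^\circ B=0$ at $\rho$. So the lower bound is attained at $I^\circ$. If $n<A$, taking $\chi=d_S(n)\le\rho$ gives $G(I)+\lambda I\ge F(n,S)=G(0)$. This proves (b), the middle inequality of (c), and its equality case.

The first inequality of (c) follows from $\Lambda_S\le2\Lambda_{S-1}$. For the last, split the line into $\lceil n/B\rceil$ blocks of length at most $B$. This takes at most $n/B$ erasures and at most $nF(B,S-1)/B$ reversible moves. ∎

For example, $S=4$ and $\lambda=8$ give $\rho=17/4$, $A=7$, and $B=4$, so $C_8(7+4j,4)=19+17j$ for every $j\ge0$. In general, entries beyond the $n$th in each list are not needed, since $I^\circ=0$ once $A\ge n$. Merging the lists therefore gives the optimal cost in $O(nS)$ arithmetic operations, compared with $O(n^2S)$ for tabulating Eq. (3).

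An optimal schedule without erasure costs $F(n,S)$. One with an erasure costs at least $\lambda$ and at least $\rho n-2\lambda$, hence at least $\rho n/3$. Therefore

$$
\tfrac13\min\{F(n,S),\rho n\}\le C_\lambda(n,S)\le\min\{F(n,S),\rho n\}.
\tag{8}
$$

It remains to determine $F$ and $\rho$.

## IV. The cost of a reversible block

For $0<q\le1$ and $p=1/q$, the power law $x^{1+q}r^{-S}$ satisfies Eq. (5) when $r>1$ is the root of Yokoyama's characteristic equation [8],

$$
r^{-p}+(1+r)^{-p}=1.
\tag{9}
$$

We attach the following functions of $q$ to this root:

$$
\kappa=\ln r,\qquad \nu=\frac1{1+r},\qquad \theta=\nu^p,\qquad \mu=1-\theta\nu,
$$

$$
v=\frac{-\theta\ln\theta-(1-\theta)\ln(1-\theta)}{\mu},\qquad L=\ln\frac{1-\theta}{\theta}+\nu v,
$$

$$
V_1=\theta(1-\theta)L^2,\qquad V_2=\theta\nu(1-\nu)v^2,\qquad
\gamma=\frac{V_1+V_2}{2(pV_1-V_2)}.
\tag{10}
$$

The fraction $\theta$ is the best split $m/x$ for the power law. Primes on these functions denote derivatives in $q$, and $\varphi=(1+\sqrt5)/2$.

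**Lemma 2 (Characteristic curve).** *On $0<q\le1$,*

$$
\kappa'=v,\qquad \kappa''=\frac{pV_1-V_2}{\mu}>0,\qquad \frac q2<\gamma<5q.
$$

*The function $v$ increases from $0$ to $\varphi\ln\varphi>\ln2$.*

The proof is in Appendix A. Let $q_*$ be the unique solution of $v(q_*)=\ln2$, and put

$$
\gamma_*=\gamma(q_*),\qquad c=2^{1+q_*}/r(q_*).
$$

**Theorem 2 (Reversible cost up to a constant factor).** *Let $S\ge2$ and $2\le x\le2^{S-1}$. Define $q\in(0,q_*)$ and $z\ge\ln2$ by*

$$
v(q)=\frac{\ln x}{S},\qquad z=S\ln2-\ln x.
$$

*Then*

$$
f(x,S)\asymp x^{1+q}\,r(q)^{-S}\left(\frac{S^3}{z^2}\right)^{\gamma(q)}.
\tag{11}
$$

We work with $t=\ln x$ and the logarithmic overhead $u(S,t)=\ln f(e^t,S)-t$. Call $(S,t)$ *feasible* if $\ln2\le t\le(S-1)\ln2$. For real $s$ and $0<t<s\ln2$, let $q$ solve $v(q)=t/s$ and set

$$
z=s\ln2-t,\qquad U=qt-s\kappa,\qquad W=U+\gamma\ln(s^3/z^2).
$$

The theorem states that $u(S,t)-W(S,t)$ is bounded.

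To keep away from the singularity at $z=0$, we evaluate $W$ at $s=S+s_0$ for a large constant $s_0$. The memory wall then lies at $z=z_0:=(s_0+1)\ln2$. The two barriers are

$$
W^+=W+Kz^{-1/2}-t^{-1/8},\qquad W^-=W-z^{-1/2}+t^{-1/8},\qquad K=6z_0^{3/2}.
$$

Substituting a barrier into the bracket of Eq. (5), with $m=yx$, and dividing by its value at $(s,t)$ gives

$$
\Psi^\pm(y)=e^{-W^\pm(s,t)}\Big[ye^{W^\pm(s,\,t+\ln y)}+ye^{W^\pm(s-1,\,t+\ln y)}+(1-y)e^{W^\pm(s-1,\,t+\ln(1-y))}\Big].
$$

**Lemma 3 (Barrier inequalities).** *There are absolute constants $s_0$ and $t_0\ge\sqrt{s_0}$ with the following property. Suppose $t\ge t_0$, $s\le2t^2$, and $z\ge z_0$, and put $y_0=q\theta/8$. Then $t+\ln y_0\ge\ln2$, and:*

*(i) $\Psi^-(y)\ge1$ for every $y\in[y_0,1/2]$. At $y=y_0$, the third term alone is at least $1$.*

*(ii) $\Psi^+(y)\le1$ for some $y\in[y_0,1/2]$. If $z<z_0+\ln2$, one can take $y=1/2$.*

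**Lemma 4 (Boundary estimate).** *For fixed $s_0$ and $t_0$, the difference $u(S,t)-W(S+s_0,t)$ is bounded on the feasible points with $t\le t_0$ or $S\ge t^2$.*

Appendices B and C prove these lemmas.

*Proof of Theorem 2.* The differences $W^\pm-W$ are bounded at feasible points. By Lemma 4, there is a constant $M$ such that

$$
W^-(S+s_0,t)-M\le u(S,t)\le W^+(S+s_0,t)+M
\tag{12}
$$

at feasible points with $t\le t_0$ or $S\ge t^2$. Lemma 3 applies at every other feasible point. We extend Eq. (12) to these points by induction on $S$ and, for fixed $S$, on $\lfloor t/\ln2\rfloor$. Since $y\le1/2$, all three subproblems precede the current point in this order.

For the upper bound, take $m=yx$ with $y$ from Lemma 3(ii). Either $y=1/2$ or $x\le2^{S-2}$, so all three subproblems are feasible. Equation (5) and the induction hypothesis give

$$
f(x,S)\le xe^{W^++M}\Psi^+(y)\le xe^{W^++M}.
$$

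For the lower bound, let $m=yx$ minimize Eq. (5). If $y\ge y_0$, then

$$
f(x,S)\ge xe^{W^--M}\Psi^-(y)\ge xe^{W^--M}.
$$

If $y<y_0$, then $f(x,S)\ge f((1-y_0)x,S-1)$, and the last assertion of Lemma 3(i) gives the same bound.

Thus $u(S,t)=W(S+s_0,t)+O(1)$. By Eq. (A4), $\partial_sW$ is bounded for $t,z\ge\ln2$, so removing the shift $s_0$ changes $W$ by $O(1)$. ∎

Two special cases can be compared with earlier work. Define

$$
\ell(q)=(1+q)v(q)-\kappa(q).
$$

For fixed $q<q_*$ and $n=\lfloor e^{v(q)S}\rfloor$, Eq. (11) gives

$$
F(n,S)=\Theta_q\big(S^{\gamma(q)}e^{\ell(q)S}\big).
$$

This closes the gap in Ref. [5, Theorem 2.11] at every ratio $S/\log_2n>1$. Near the wall, $z$ is bounded and $q=q_*-O(1/S)$, so

$$
F(n,S)\asymp S^{3\gamma_*}c^S\qquad(2^{S-2}\le n\le2^{S-1}).
\tag{13}
$$

Hence $c$ is Yokoyama's constant, and Eq. (13) identifies the subexponential factor in that result. Evaluating Eqs. (9) and (10) by hand gives $q_*\approx0.660$, $r(q_*)\approx1.255$, $\theta(q_*)\approx0.292$, and $3\gamma_*\approx1.20$. No proof depends on these decimals. The standard Bramson coefficient would suggest the exponent $3q_*/2\approx0.99$, and Lemma 2 shows that the true exponent is strictly larger.

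## V. The bulk law

The bulk cost is set by the block length at which the reversible work is comparable to one erasure. This length reaches the memory wall near the price

$$
\lambda_c(S)=F(2^{S-1},S)\asymp S^{3\gamma_*}c^S.
$$

By Lemma 2, $d\ell/dv=1+q$. Thus $\ell$ increases from $0$ to $\ell(q_*)=\ln c$, and $v\le\ell\le2v$.

**Theorem 3 (Bulk cost up to a constant factor).** *Let $S\ge2$. If $\lambda\le3$, then $\rho\asymp1$. If $\lambda\ge\lambda_c$, then $\rho\asymp\lambda2^{-S}$. For $3\le\lambda\le\lambda_c$, define $q\in(0,q_*]$ and $Z\ge1$ by*

$$
\ell(q)=\min\Big\{\frac{\ln\lambda}{S},\ \ln c\Big\},\qquad Z=1+\ln\frac{\lambda_c}{\lambda}.
$$

*Then*

$$
\rho(S,\lambda)\asymp\left[\lambda^{q}\,r(q)^{-S}\left(\frac{S^3}{Z^2}\right)^{\gamma(q)}\right]^{1/(1+q)}.
\tag{14}
$$

*Proof.* The first case follows from $1\le\rho\le1+\lambda$. In the second, Eq. (6) gives $F(2^{S-2},S-1)\le\lambda/2$, so $\lambda\le2^{S-2}\rho\le3\lambda/2$.

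In the remaining case, let $x\in[2,2^{S-1}]$ solve $f(x,S)=\lambda$. The minimum in Eq. (1) is unchanged if $B$ ranges over positive reals, because the ratio is monotone on each linear piece of $f$. By Eq. (6), $f(x/2,S-1)$ lies between $\lambda/3$ and $\lambda/2$. Taking $B=x/2$ gives $\rho\le3\lambda/x$. A shorter block pays at least $2\lambda/x$ per node for erasure, and a longer one pays at least $2\lambda/(3x)$ per node for reversible moves. Hence $\rho\asymp\lambda/x$.

Let $\tilde q$ and $z$ be the parameters that Theorem 2 assigns to $x$. Solving Eq. (11) for the explicit power of $x$ gives

$$
\ln\rho=J(\tilde q)+\frac{\gamma(\tilde q)}{1+\tilde q}\ln\frac{S^3}{z^2}+O(1),
\qquad J(q)=\frac{q\ln\lambda-S\kappa(q)}{1+q}.
\tag{15}
$$

Appendix D shows that replacing $(\tilde q,z)$ by $(q,Z)$ changes the right side by $O(1)$. ∎

Equations (8), (11), and (14) determine $C_\lambda(n,S)$ up to an absolute constant factor over the whole parameter space.

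Reference [4] found that blocks built from Bennett's construction can cost several times the optimum at $S=20$. This ratio in fact grows exponentially. At $\lambda=\lambda_c$, the optimum is of order $S^{3\gamma_*}(c/2)^S$, with $c/2<1.26$. A Bennett block with $k$ segments and $h$ levels has length $k^h$, makes $(2k-1)^h$ moves, and requires $h(k-1)\le S-2$. For $k\ge3$ its length is at most $3^{S/2}$, so its cost per node is at least $\lambda3^{-S/2}$. For $k=2$ its cost per node is $(3^h+\lambda)/2^h\ge\lambda^{1-\log_32}$. With $c=2.517\ldots$, both bounds are $\Omega(1.4^S)$, and the ratio to the optimum is $\Omega(1.1^S)$.

## VI. From the bulk law to physical work

The linear-response model of Ref. [4] assigns the energies

$$
\epsilon_R=\frac{\beta}{\tau},\qquad \epsilon_I=E_{\rm L}+\frac{b\alpha}{\tau},\qquad E_{\rm L}=bk_BT\ln2,
$$

to a reversible move and an erasure. Here $\tau$ is the clock period, $b$ is the checkpoint width, and $\alpha,\beta$ are device coefficients. The relative price is $\lambda=\epsilon_I/\epsilon_R$, and the bulk work per step is $w_\infty=\epsilon_R\rho$. For $3\le\lambda\le\lambda_c$, Theorem 3 gives

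$$
w_\infty\asymp\left[\epsilon_R\,\epsilon_I^{\,q}\;r^{-S}\left(\frac{S^3}{Z^2}\right)^{\gamma}\right]^{1/(1+q)}.
$$

The work per step is thus a weighted geometric mean of the two operation energies, discounted by memory. The weight on erasure rises with the price, up to $q_*/(1+q_*)\approx0.40$. Beyond $\lambda_c$, the work is of order $\epsilon_I2^{-S}$.

As $\tau\to\infty$, the work tends to the floor $E_{\rm L}/B_{\max}$, where $B_{\max}=2^{S-2}$ [4]. We can now say how slow the clock must be to approach it. The work is at most twice the floor exactly when some $B\le B_{\max}$ satisfies

$$
\beta F(B,S-1)+b\alpha\le\tau E_{\rm L}\Big(\frac{2B}{B_{\max}}-1\Big).
$$

Any such $B$ exceeds $B_{\max}/2$, and the last factor is at most $1$, with equality at $B=B_{\max}$. By Eq. (13), the shortest clock period that achieves twice the floor is

$$
\tau_2\asymp\frac{\beta\,S^{3\gamma_*}c^S+b\alpha}{E_{\rm L}}.
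$$

Each additional checkpoint halves the floor and, for large $S$, multiplies the required clock period by about $2.517$.

## VII. Discussion

The priced game on a line has an optimal schedule of the same simple form at every length: one initial block followed by nearly equal blocks, each ending in an erasure. Its cost is given, up to an absolute factor, by functions of the root of a single equation. Since Theorem 1 supplies the whole frontier of move counts, it also resolves the fixed-deadline problem formulated in Ref. [4] (Appendix E).

We have not estimated the constants hidden in Theorems 2 and 3, and those produced by the proof may be large. At small $S$, the exact formula of Theorem 1 is the better tool. We do not know whether $F(2^{S-1},S)/(S^{3\gamma_*}c^S)$ converges. All our lower bounds concern pebbling schedules with uniform prices. They do not cover simulations that exploit the contents of checkpoints or a finer dependency graph.

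## Appendix A: The characteristic curve

*Proof of Lemma 2.* Equation (9) gives $q\ln\theta=-\ln(1+r)$ and $q\ln(1-\theta)=-\kappa$. Differentiating,

$$
\ln\theta+\frac{q\theta'}{\theta}=-(1-\nu)\kappa',\qquad
\ln(1-\theta)-\frac{q\theta'}{1-\theta}=-\kappa'.
\tag{A1}
$$

Adding these with weights $\theta$ and $1-\theta$ gives $\kappa'=v$. Subtracting them gives $\theta'=p\theta(1-\theta)L$. Also $\nu'=-\nu(1-\nu)v$. Differentiating the definition of $\mu v$ now yields

$$
\mu\kappa''=\theta'L+\theta\nu'v=pV_1-V_2.
$$

For $p\ge1$ we have $\varphi^{-p}+\varphi^{-2p}\le1$, so $r\le\varphi$. Both $\theta$ and $\nu$ are below $1/2$, so $\mu>3/4$ and $v<\frac43\ln2<1$. Moreover,

$$
L=-p\ln(1-\nu)+\nu v\ge\nu(p+v)\ge2\nu v.
$$

It follows that $V_1/V_2\ge2\nu/(1-\nu)=2/r$, and hence $0<V_2<0.81V_1$. This proves $\kappa''>0$ and the bounds on $\gamma$.

As $q\to0$, we have $\theta\le2^{-p}\to0$, so $v\to0$ and $\kappa\to0$. At $q=1$, we have $r=\varphi$ and $\theta=\nu=\varphi^{-2}$, which gives $v=\varphi\ln\varphi$. ∎

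We record some consequences. The fraction $\theta$ increases with $q$ and is at most $\varphi^{-2}<2/5$. Since $3^{-p}\le\theta\le2^{-p}$,

$$
v\asymp p\theta,\qquad L\asymp p,\qquad \kappa''\asymp p^3\theta,\qquad p\asymp\ln(e/v).
\tag{A2}
$$

Write $O_*(X)$ for a quantity bounded in absolute value by $c_1p^{c_1}X$, where $c_1$ is an absolute constant. We claim that

$$
\Big(v\frac{d}{dv}\Big)^{j}q=O_*(1),\qquad \Big(v\frac{d}{dv}\Big)^{j}\gamma=O_*(1)\qquad(j=1,2).
\tag{A3}
$$

Consider the polynomials in $p$ and $1/p$ whose coefficients are smooth functions of $(r,\theta)\in[1,2]\times[0,1/2]$. This class contains

$$
\frac v\theta=\frac1\mu\Big[p\ln(1+r)-\frac{(1-\theta)\ln(1-\theta)}{\theta}\Big],\qquad L=p\ln(1+1/r)+\nu v.
$$

It therefore contains $V_1/\theta$, $V_2/\theta$, and $\kappa''/\theta$. It is closed under $d/dp$, because $dr/dp=-rv/p^2$ and $d\theta/dp=-\theta(1-\theta)L/p$. Both $\gamma$ and the coefficient in

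$$
v\frac{d}{dv}=-\frac{p^2v}{\kappa''}\frac{d}{dp}
$$

are quotients of members of the class, with denominators bounded away from zero by Eq. (A2). This proves Eq. (A3).

Finally, $\partial_tU=q$ and $\partial_sU=-\kappa$. With $\dot\gamma=v\,d\gamma/dv$,

$$
\partial_sW=-\kappa+\gamma\Big(\frac3s-\frac{2\ln2}{z}\Big)-\frac{\dot\gamma}{s}\ln\frac{s^3}{z^2},\qquad
\partial_tW=q+\frac{2\gamma}{z}+\frac{\dot\gamma}{t}\ln\frac{s^3}{z^2}.
\tag{A4}
$$

For $t,z\ge\ln2$ we have $p=O(\ln s)$, so $\partial_sW$ is bounded. If in addition $t/s\ge1/2$, then $\partial_tW$ is bounded too.

## Appendix B: Barrier proof

We first compute how the minimum in the recurrence responds to a small perturbation of a power law. We then apply the result to $W^\pm$. Close to the wall the upper barrier is not a small perturbation, and we treat it by explicit choices of the split.

The three subproblems displace $(s,t)$ by

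$$
(\Delta_is,\Delta_it)=(0,\ln y),\quad(-1,\ln y),\quad(-1,\ln(1-y)),\qquad i=1,2,3.
$$

Put $\xi_i=\Delta_it-v\Delta_is$, and define

$$
(P_1,P_2,P_3)=\big(y^{1+q},\ ry^{1+q},\ r(1-y)^{1+q}\big),\qquad(\omega_1,\omega_2,\omega_3)=(1,1,y).
$$

For $y\in[y_0,1/2]$, Eq. (A2) shows that $\Delta_it$, $v\Delta_is$, and $\xi_i$ are all $O_*(\omega_i)$. Also $P_i\omega_i=O(y)$.

The sum $\sum_iP_i$ equals $1$ at $y=\theta$ and is stationary there. Its second derivative is at least $(q/y)(y/\theta)^q\ge q/\max\{y,\theta\}$. Hence, for $0\le y\le1/2$,

$$
\sum_iP_i\ge1+\frac{q(y-\theta)^2}{2\max\{y,\theta\}}.
\tag{B1}
$$

At $y=\theta$ the weights $P_i$ are $\theta\nu$, $\theta(1-\nu)$, and $1-\theta$. There $\xi_2-\xi_1=v$, and Eq. (A1) gives $\nu\xi_1+(1-\nu)\xi_2=-(1-\theta)L$ and $\xi_3=\theta L$. Consequently, at $y=\theta$,

$$
\begin{gathered}
\sum_iP_i\Delta_is=-\mu,\qquad\sum_iP_i\xi_i=0,\qquad\sum_iP_i\xi_i^2=V_1+V_2,\\
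\frac{d}{dy}\sum_iP_i\xi_i=-(1+q)L,\qquad\frac{d^2}{dy^2}\sum_iP_i=\frac{q(1+q)}{\theta(1-\theta)}.
\end{gathered}
\tag{B2}
$$

**Lemma 5 (One-step expansion).** *Let $\Psi=\sum_iP_ie^{X_i}$, where the $X_i$ are continuous on $[y_0,1/2]$ and*

$$
X_i=a_1\Delta_is+a_2\xi_i+\tfrac12a_3\xi_i^2+O_*(\omega_i\eta).
$$

*Suppose that $a_1,a_2,a_3,\eta$ are independent of $y$, with*

$$
a_1=O_*(\theta\varepsilon^2),\qquad a_2=O_*(\varepsilon),\qquad a_3,\eta=O_*(\varepsilon^2).
$$

*There is a constant $c_2$, depending only on the implied constants, such that $c_2p^{c_2}\varepsilon\le1$ implies*

$$
\min_{[y_0,1/2]}\Psi=1-\mu a_1+\mu\kappa''\big(\gamma a_3-\tfrac12a_2^2\big)+O_*\big(\theta(\varepsilon^3+\eta)\big).
\tag{B3}
$$

*Under the same condition, $P_3e^{X_3}\ge1$ at $y=y_0$.*

*Proof.* We have $X_i=O_*(\omega_i\varepsilon)$, so $\Psi=\sum_iP_i+O_*(y\varepsilon)$. By Eq. (B1), a minimizer has the form $y=\theta(1+\zeta)$ with $|\zeta|\le1/4$. This range lies inside $[y_0,1/2]$.

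On this range $\sum_iP_i\xi_i=O_*(\theta|\zeta|)$. Equation (B1) then gives

$$
\Psi(y)-\Psi(\theta)\ge\tfrac25q\theta\zeta^2-O_*\big(\theta(\varepsilon|\zeta|+\varepsilon^2)\big),
$$

so the minimizer has $\zeta=O_*(\varepsilon)$. Expanding the exponentials and using Eq. (B2),

$$
\begin{aligned}
\Psi={}&1-\mu a_1+\tfrac12(a_3+a_2^2)(V_1+V_2)\\
&+\frac{q(1+q)\theta}{2(1-\theta)}\zeta^2-(1+q)L\theta a_2\zeta+O_*\big(\theta(|\zeta|^3+\varepsilon^3+\eta)\big).
\end{aligned}
$$

The quadratic in $\zeta$ has minimum $-\frac12(1+p)V_1a_2^2$, also attained at $\zeta=O_*(\varepsilon)$. The identities $pV_1-V_2=\mu\kappa''$ and $V_1+V_2=2\gamma\mu\kappa''$ give Eq. (B3).

Finally, $\kappa=-q\ln(1-\theta)\ge q\theta$. At $y_0$ we therefore have $P_3\ge e^{\kappa-4y_0}\ge e^{q\theta/2}$, while $X_3=O_*(\theta\varepsilon)$. ∎

*Proof of Lemma 3.* We choose a small absolute constant $\delta$, then a large $s_0$, and then a large $t_0$. Constants in $O$ and $O_*$ do not depend on these choices. The notation $o(\cdot)$ refers to $t_0\to\infty$ with $\delta$ and $s_0$ fixed.

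Since $s\le2t^2$, Eq. (A2) gives $p=O(\ln t)$. In particular, $t+\ln y_0\ge\ln2$ for large $t_0$. If $v\ge1/2$, then $p=O(1)$, and if $v<1/2$, then $z\ge t/3$. Thus $p=O(\ln z)$ in both cases.

*1. Expanding the barriers.* Write $W^\pm=W+k\mp t^{-1/8}$, where $k=Kz^{-1/2}$ for the upper barrier and $k=-z^{-1/2}$ for the lower one. Then $\Psi^\pm=\sum_iP_ie^{X_i}$ with

$$
X_i=\Delta_iW^\pm-q\Delta_it+\kappa\Delta_is.
$$

We drop the index $i$. The relative displacements $\Delta s/s$ and $\Delta t/t$ are $O_*(\omega/t)$, and we have the exact identities

$$
\frac{\Delta t}{t}=\frac\xi t+\frac{\Delta s}{s},\qquad\frac{\Delta z}{z}=-\frac\xi z+\frac{\Delta s}{s}.
$$

All three relative displacements are small when $z_0$ and $t_0$ are large.

The Hessian form of $U$, evaluated on the displacement, is $\xi^2/(s\kappa'')$. By Eq. (A3), $s^{j}t^{3-j}\partial_s^{j}\partial_t^{3-j}U=O_*(t)$ for $0\le j\le3$. Taylor's theorem gives

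$$
\begin{aligned}
\Delta U&=q\Delta t-\kappa\Delta s+\frac{\xi^2}{2s\kappa''}+O_*(\omega t^{-2}),\\
\Delta\gamma&=\dot\gamma\,\frac{\xi}{t}+O_*(\omega t^{-2}),\\
\Delta\ln\frac{s^3}{z^2}&=\frac{\Delta s}{s}+\frac{2\xi}{z}+\frac{\xi^2}{z^2}+O_*(\omega\eta_0),\\
\Delta k&=k\Big[-\frac{\Delta s}{2s}+\frac{\xi}{2z}+\frac{3\xi^2}{8z^2}+O_*(\omega\eta_0)\Big],\\
\Delta(t^{-1/8})&=-\frac{t^{-1/8}}8\Big(\frac{\Delta s}{s}+\frac\xi t\Big)+O_*(\omega t^{-2}),
\end{aligned}
$$

where $\eta_0=z^{-3}+(zt)^{-1}+t^{-2}$. Since $\ln(s^3/z^2)=O(\ln t)$, the $X_i$ have the form required by Lemma 5, with

$$
a_1=\frac{\gamma-k/2\pm t^{-1/8}/8}{s},\qquad
a_2=\frac{2\gamma+k/2}{z}+O_*\Big(\frac{\ln t}{t}\Big),\qquad
a_3=\frac1{s\kappa''}+\frac{2\gamma+3k/4}{z^2},
$$

$$
\eta=\frac{1+|k|}{z^3}+K\Big(\frac1{zt}+\frac1{t^2}\Big)\ln^2t,\qquad
\varepsilon=t^{-1/2}+\frac{1+|k|}{z}.
$$

The size conditions on $a_1,a_2,a_3,\eta$ hold once $t_0$ is large in terms of $K$. For $a_1$, we use $1/s=v/t$ and note that $|k|>1$ forces $z<K^2$, so that $|k|/t\le|k|/z^2$ when $t_0\ge K^4$.

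The condition $c_2p^{c_2}\varepsilon\le1$ holds for the lower barrier when $z_0$ and $t_0$ are large. It holds for the upper barrier if also $k/z\le\delta$. Indeed, for $v\ge1/2$ the parameter $p$ is bounded, while for $v<1/2$ any fixed power of $p$ times $k/z$ is $o(1)$.

*2. The sign of the remainder.* In these cases we substitute into Eq. (B3). The terms $\gamma/s$ cancel, as do the terms $2\gamma^2/z^2$. These cancellations are what fix the factor $(s^3/z^2)^\gamma$. We obtain

$$
\frac{\min\Psi^\pm-1}{\mu v}=\mp\frac{t^{-9/8}}8-\frac{\kappa''}{v}\,\frac{2\gamma k+k^2}{8z^2}+\frac{k}{2t}+O_*(\varepsilon^3+\eta).
$$

Put $\Xi=t^{-9/8}+z^{-5/2}$. The weighted arithmetic–geometric mean inequality gives $\Xi\ge z^{-1/2}t^{-9/10}$. Hence $k/t$ and every error term containing $t$ are $o(\Xi)$, even after multiplication by a fixed power of $p$. Therefore

$$
\frac{\min\Psi^\pm-1}{\mu v}=\mp\frac{t^{-9/8}}8-\frac{\kappa''}{v}\,\frac{2\gamma k+k^2}{8z^2}+O_*\Big(\frac{1+|k|^3}{z^3}\Big)+o(\Xi).
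\tag{B4}
$$

By Lemma 2 and Eq. (A2), both $\kappa''/v$ and $\gamma\kappa''/v$ are bounded below by positive absolute constants.

For the lower barrier, $k=-z^{-1/2}$, and $|k|\le\gamma$ when $z_0$ is large. The first two terms of Eq. (B4) then sum to at least $c_3\Xi$ for an absolute constant $c_3>0$. They dominate the errors, because $p=O(\ln z)$. Together with the last assertion of Lemma 5, this proves (i).

For the upper barrier, $k\ge z^{-1/2}$, and the first two terms sum to at most $-c_3(\Xi+k^2/z^2)$. The error $O_*(z^{-3})$ is absorbed when $z_0$ is large. The error $O_*(k^3/z^3)$ is absorbed when $k/z\le\delta$, by the same two cases $v\ge1/2$ and $v<1/2$ as before. So $\min\Psi^+<1$ whenever $k/z\le\delta$.

*3. The upper barrier near the wall.* It remains to treat $k/z=6(z_0/z)^{3/2}>\delta$. This case includes every $z<z_0+\ln2$. Here $z$ is bounded independently of $t_0$, so $q=q_*+o(1)$. Put

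$$
Q=q_*+\frac{k}{2z}\in[q_*+\delta/2,\ 4].
$$

For $y\in[\theta(q_*),1/2]$ the displacements are bounded, and

$$
\Delta k=-\frac{k}{2z}(\Delta s\ln2-\Delta t)+O(1/z_0).
$$

The term $\gamma\ln(s^3/z^2)$ changes by $O(1/z_0)+o(1)$. It follows that

$$
\Psi^+(y)=\Gamma(y,Q)+O(1/z_0)+o(1),\qquad
\Gamma(y,Q)=y^{1+Q}+\frac{2^{1+Q}}{c}\big[y^{1+Q}+(1-y)^{1+Q}\big].
$$

By Lemma 2, the function $2^{1+q}/r(q)$ attains its maximum $c$ on $(0,1]$ only at $q_*$. In particular, $c>4/\varphi$. We choose the split as follows.

- For $q_*+\delta/2\le Q\le1$, take $y=\theta(Q)$. Then $\Gamma<1$, because $2^{1+Q}/c<r(Q)$.
- For $1\le Q\le2$, take $y=\varphi^{-2}$. With $c$ replaced by $4/\varphi$, the values of $\Gamma$ at $Q=1$ and $Q=2$ are $\varphi^{-4}+\varphi^{-3}+\varphi^{-1}=1$ and $\varphi^{-6}+2\varphi^{-5}+2\varphi^{-2}=1$. Convexity in $Q$ and $c>4/\varphi$ give $\Gamma<1$.
- For $2\le Q\le4$, take $y=1/2$. Then $\Gamma\le1/8+\varphi/2<1$.

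By compactness, $\Gamma\le1-\delta'$ in all three cases, where $\delta'>0$ depends only on $\delta$. Taking $z_0$ and then $t_0$ large gives $\Psi^+(y)<1$. If $z<z_0+\ln2$, then $Q>2$ for large $z_0$, so the chosen split is $y=1/2$. This proves (ii). ∎

## Appendix C: Boundary estimate

*Proof of Lemma 4.* For bounded $S$, both functions are bounded on the feasible points. We may therefore assume that $S$ is large and $t\le\sqrt S$. With $s=S+s_0$ we have $v\le S^{-1/2}$, so $\gamma=O(1/\ln S)$ and $W=U+O(1)$. It remains to show that $u=U+O(1)$.

For the lower bound, we use a form of the power-law bound of Ref. [8]:

$$
f(x,S)\ge x^{1+q}r^{1-S}\qquad(0<q\le1).
$$

This is immediate for $x\le1$ and for $S=1$. It follows in general from Eq. (5) and $\sum_iP_i\ge1$, by induction on $S$ and $\lceil\log_2x\rceil$. Hence $u\ge qt-(S-1)\kappa\ge U$.

For the upper bound, put $N=S-1$. At least $\sum_{i\le j}\binom Ni$ entries of $D_S$ are at most $2^j$ [5, Lemma 2.9]. Let $j\ge0$ be the largest integer with $\sum_{i\le j}\binom Ni<x$. Then $u\le(j+1)\ln2$.

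Since $\kappa$ is convex,

$$
U=\max_{0<\hat q\le1}\big[\hat qt-s\kappa(\hat q)\big]\ge0.
$$

This settles the case $j=0$. Otherwise $2^j\le x$ gives $j=O(\sqrt S)$, and Stirling's formula gives

$$
t\ge\ln\binom Nj\ge j\ln\frac Nj+j-O(\ln S).
$$

Take $\hat q=1/\log_2(N/j)=O(1/\ln S)$. Then $\theta(\hat q)\le j/N$, so

$$
s\kappa(\hat q)\le-s\hat q\ln(1-j/N)=\hat qj+O(1).
$$

Thus $U\ge\hat qt-s\kappa(\hat q)\ge j\ln2-O(1)\ge u-O(1)$. ∎

## Appendix D: Change of parameters in the bulk law

We complete the proof of Theorem 3. Recall that $f(x,S)=\lambda$, and put $t=\ln x$.

*Replacing $z$.* Since $f(x,S)/x$ is nondecreasing, $\lambda_c/\lambda\ge e^z/2$, and so $Z\ge z$. If $t/S<1/2$, then $z\asymp S$ and $Z=O(S)$. If $t/S\ge1/2$, Eq. (A4) bounds $\partial_tW$ between $t$ and the wall, so Theorem 2 gives $Z=O(z)$. Hence $Z\asymp z$, and the replacement changes Eq. (15) by $O(1)$.

*Replacing $\tilde q$.* The term $\gamma(\tilde q)\ln(S^3/z^2)$ is $O(\ln(2+t))$ if $S\le t^2$, and it is $O(1)$ otherwise by Eq. (A2). Theorem 2 therefore gives

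$$
\ln\lambda=S\ell(\tilde q)+O(\ln(2+t)).
$$

Since $\ell(\tilde q)<\ln c$, truncating $(\ln\lambda)/S$ at $\ln c$ cannot move it away from $\ell(\tilde q)$. Using $d\ell/dv\ge1$, we find

$$
v(\tilde q)=\frac tS,\qquad|v(q)-v(\tilde q)|=O\Big(\frac{\ln(2+t)}{S}\Big).
$$

If $t$ is bounded, then so is $\ln\lambda$, and both values of $v$ are $O(1/S)$. Since $\kappa\le v$, every term on the right of Eq. (15) is then bounded for either parameter.

If $t$ is large, then $v(q)/v(\tilde q)=1+O(t^{-1}\ln t)$. Because $v\,dq/dv=v/\kappa''=O(1)$, we get $|q-\tilde q|=O(t^{-1}\ln t)$. Between the two parameters,

$$
J'=\frac{\ln\lambda-S\ell}{(1+q)^2}=O(\ln t),
$$

so $J(q)-J(\tilde q)=O(1)$. For $S\le t^2$, Eq. (A3) shows that $\gamma/(1+q)$ changes by at most $t^{-1}(\ln t)^{O(1)}$, while $\ln(S^3/z^2)=O(\ln t)$. For $S>t^2$, both values of $\gamma$ are $O(1/\ln S)$. In either case the second term of Eq. (15) changes by $O(1)$.

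## Appendix E: Scheduling to a deadline

Suppose a schedule with $R$ reversible moves and $I$ erasures must finish in time $\mathcal T$, with a uniform clock period of at least $\tau_{\min}$. In the model of Sec. VI its least work is

$$
E_{\rm L}I+\frac{(I+R)(b\alpha I+\beta R)}{\mathcal T},
$$

subject to $I+R\le\mathcal T/\tau_{\min}$. Reference [4, Appendix C] reduces the optimization to the Pareto-minimal pairs $(I,R)$ without determining all of them. The objective increases in both counts, so Theorem 1(a) gives the exact optimum as

$$
\min_{I\ge0:\ I+G(I)\le\mathcal T/\tau_{\min}}\left[E_{\rm L}I+\frac{\big(I+G(I)\big)\big(b\alpha I+\beta G(I)\big)}{\mathcal T}\right].
$$

A block schedule attains it whenever the deadline is feasible.
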